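\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CL}{\mathbb{CL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kR}{\mathfrak{R}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\cvd}{\overset{(d)}{\longrightarrow}}
\newcommand{\cvp}{\overset{\P}{\longrightarrow}}

\title{Stable type minimal factorizations,\\ seen from finitely many points}
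\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Th\'evenin's limit theorem for Boltzmann-weighted minimal factorizations of the $n$-cycle: drawn as polygons in the disk, the factors form a process that converges to a Poissonian construction of the $\alpha$-stable lamination, with independently colored faces at the final time. We sample $k$ points on the circle and use Cayley's formula to compute how the polygons separate them. A single computation gives the chords, their times of appearance and the colors. It also covers the case $\alpha=2$ with infinite variance, which had been conjectured. The weight of a factorization into $N$ cycles must contain a factor $1/N!$, which the original proof uses implicitly but the original definition omits. We show that the statement is false without this factor, and find the limit in that model as well.
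\end{abstract}

\section{Introduction}

\subsection{Model and motivation}

This paper gives a new proof of the main theorem of Th\'evenin \cite{The20}, which describes the large-scale geometry of a random factorization of a long cycle. Permutations are multiplied from left to right. For $n\ge2$, a \emph{minimal factorization} of $c_n=(1\,2\cdots n)$ is a sequence $f=(\tau_1,\dots,\tau_N)$ of cycles, of lengths $m_j+1\ge 2$, such that
\[
\tau_1\cdots\tau_N=c_n\qquad\text{and}\qquad m_1+\dots+m_N=n-1 .
\]
We call $\bfm=(m_1,\dots,m_N)$ its \emph{type}.

D\'enes \cite{Den59} counted the minimal factorizations into transpositions, and Biane \cite{Bia96} showed that each type with $N$ parts is realized by $n^{N-1}$ factorizations. Goulden and Yong \cite{GY02} drew transpositions as chords of a disk. For a uniform factorization into transpositions, F\'eray and Kortchemski \cite{FK18} found the limit of the picture formed by the first $c\sqrt n$ chords. Th\'evenin proved that this convergence holds jointly in $c$ \cite{The19}, and then extended it to cycles of random lengths \cite{The20}.

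\paragraph*{Weighted minimal factorizations}
Given nonnegative weights $w=(w_m)_{m\ge1}$, let $f_n^w$ be the random minimal factorization of $c_n$ such that
\begin{equation}\label{eq:law}
\P(f_n^w=f)\ \propto\ \frac1{N!}\prod_{j=1}^N w_{m_j}.
\end{equation}
We only consider those $n$ for which some factorization has positive weight. The factor $1/N!$ is discussed after Theorem \ref{thm:main}.

\paragraph*{Weights of stable type}
Let $\alpha\in(1,2]$. The sequence $w$ is of \emph{$\alpha$-stable type} if $w_m=\nu_m s^m$ for all $m\ge1$, where $s>0$ and $\nu$ is a probability distribution on $\Z_+$ with mean $1$ in the domain of attraction of an $\alpha$-stable law. The last condition means that $V(x)=\sum_{m\le x}m^2\nu_m$ is regularly varying with index $2-\alpha$. Let $\sigma_\nu^2\in[0,\infty]$ be the variance of $\nu$. We choose $b_n\to\infty$ and define $p$ by
\begin{equation}\label{eq:bn}
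\frac{nV(b_n)}{b_n^2}\longrightarrow\frac{\alpha(\alpha-1)}{\Gamma(3-\alpha)},
\qquad
p=\begin{cases}\sigma_\nu^2/(\sigma_\nu^2+1)&\text{if }\sigma_\nu^2<\infty,\\ 1&\text{if }\sigma_\nu^2=\infty.\end{cases}
\end{equation}
If $\sigma_\nu^2<\infty$, then $b_n^2\sim(\sigma_\nu^2+1)n/2$. Otherwise $V$ is equivalent to the truncated variance of $\nu$. So $b_n$ is the sequence called $\tilde B_n$ in \cite{The20}. In all cases,
\begin{equation}\label{eq:an}
a_n:=n/b_n\longrightarrow\infty\qquad\text{and}\qquad n/b_n^2\longrightarrow 2(1-p).
\end{equation}

\subsection{The colored lamination-valued process of a factorization}

A \emph{lamination} is a compact subset of the closed unit disk formed by the circle $\bS^1$ and noncrossing chords. Its \emph{faces} are the components of its complement in the disk. In a \emph{colored lamination}, the lamination is red and each face is black or white. We identify it with two compact sets, the red points and the points that are red or black. The space $\CL$ of colored laminations carries the sum $d_H$ of the two Hausdorff distances. A plain lamination has only white faces. The space $\D(\R_+,\CL)$ of c\`adl\`ag paths carries the Skorokhod $J_1$ topology.

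Write $\omega(x)=e^{-2i\pi x}$. The \emph{polygon} of a cycle $\tau$ is the convex hull of the points $\omega(x/n)$, for $x$ in the support of $\tau$. Its sides are red and its interior is black. For $c\in[0,\infty]$, let $S_c(f)$ be the union of $\bS^1$ and the polygons of the $\tau_j$ with $j\le c$. The limits in the following statement are constructed in Section \ref{ssec:limit}; the process $(\bL^{(\alpha)}_c)$ depends only on $\alpha$.

\begin{thm}\label{thm:main}
Let $\alpha\in(1,2]$ and let $w$ be of $\alpha$-stable type. Then, in $\D(\R_+,\CL)\times\CL$,
\[
\Big(\big(S_{c(1-\nu_0)b_n}(f_n^w)\big)_{c\ge0},\ S_\infty(f_n^w)\Big)\ \cvd\ \Big(\big(\bL_c^{(\alpha)}\big)_{c\ge0},\ \bL_\infty^{(\alpha),p}\Big)\qquad\text{as }n\to\infty.
\]
\end{thm}

The cases $\alpha<2$ and $\sigma_\nu^2<\infty$ are parts (I) and (II) of \cite[Theorem 1.3]{The20}. The remaining case, $\alpha=2$ and $\sigma_\nu^2=\infty$, is conjectured in the remark that follows that theorem. We make no aperiodicity assumption.

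\paragraph*{The factor $1/N!$}
The weight displayed in \cite{The20} is $\prod_j w_{m_j}$ (we refer throughout to the arXiv version). This gives the same law as \eqref{eq:law} when only one cycle length is allowed, but in general the theorem is false for it. Take $w\equiv1$, which is of $2$-stable type with $p>0$. There are $\sum_N\binom{n-2}{N-1}n^{N-1}=(n+1)^{n-2}$ minimal factorizations, and $n^{n-2}$ of them consist of transpositions. A uniform one therefore has no black point with probability tending to $1/e$. Having no black point is a closed condition in $\CL$, and it has probability $0$ for $\bL_\infty^{(2),p}$, which has infinitely many faces.

The slip is in the proof of \cite[Theorem 4.8]{The20}, where the number of admissible labellings of a tree is written with $n!$ in place of $N!$. The law \eqref{eq:law} is the one for which that theorem holds, and hence the one that the arguments of \cite{The20} actually study. For completeness we also treat the other law, for which only the shortest cycles matter.

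\begin{prop}\label{prop:nofact}
Let $w$ be of stable type and $r=\min\{m:w_m>0\}$. Let $\bar f_n$ be a minimal factorization of $c_n$ chosen proportionally to $\prod_j w_{m_j}$. Then, in $\D(\R_+,\CL)\times\CL$,
\[
\Big(\big(S_{c\sqrt{n/(2r)}}(\bar f_n)\big)_{c\ge0},\ S_\infty(\bar f_n)\Big)\ \cvd\ \Big(\big(\bL_c^{(2)}\big)_{c\ge0},\ \bL_\infty^{(2),1-1/r}\Big).
\]
\end{prop}

\subsection{Construction of the limiting process}\label{ssec:limit}

Set $\psi(\lambda)=\lambda^\alpha$, and let $X$ be the spectrally positive L\'evy process with $\E[e^{-\lambda X_s}]=e^{s\psi(\lambda)}$. Let $(H_s)_{0\le s\le1}$ be the normalized excursion of its height process \cite{DLG02}, a continuous function that codes the $\alpha$-stable tree. For $0<y<H_s$, let $[g,d]$ be the component of $\{H\ge y\}$ containing $s$. Given $H$, let $\cP$ be a Poisson process of points $(s,y,t)$ with intensity
\[
\frac{1}{d-g}\,\mathbf 1_{0<y<H_s}\,\mathbf 1_{t>0}\;ds\,dy\,dt .
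\]
The point $(s,y,t)$ draws the chord $[\omega(g),\omega(d)]$ at time $t$. For $c\in[0,\infty]$, the lamination $\bL_c^{(\alpha)}$ is the closure of the union of $\bS^1$ and the chords drawn up to time $c$. Given this whole process, we obtain $\bL_\infty^{(\alpha),p}$ by coloring the faces of $\bL_\infty^{(\alpha)}$ black independently with probability $p$.

\begin{rk}
This is the construction of \cite{The19,The20}. Its final value $\bL^{(\alpha)}_\infty$ is Kortchemski's stable lamination \cite{Kor14}, which for $\alpha=2$ is Aldous' Brownian triangulation \cite{Ald94}. The papers \cite{The19,The20} put a factor $2$ in the intensity, and for $\alpha=2$ they use the standard Brownian excursion, which is $H/\sqrt2$. These conventions only multiply time by a constant depending on $\alpha$. Ours is the one that matches the scale $b_n$.
\end{rk}

\subsection{Sampling a bi-type tree}

Throw $k$ uniform points on the circle. Up to an error that is small for large $k$, whatever $n$ is, a polygon is determined by the way it separates these points. A factorization is coded by a tree with black and white vertices, and the separations can be read on the subtree spanned by $k$ uniform white vertices. By Cayley's formula, the law of this subtree is a sum of products, with one factor for each branch and one for each branch point, and we pass to the limit factor by factor. In the finite variance case, a black branch point contributes $\sum_m\binom m2\nu_m=\sigma_\nu^2/2$ and a white one contributes $1/2$. This explains the value of $p$.

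The proof in \cite{The20}, the only one we know of, starts from Duquesne's invariance principle \cite{Duq03} and the lamination limit theorem of \cite{The19}. It then compares black and white vertices, finds the colors by separate arguments in cases (I) and (II), and uses two shuffling procedures. None of these steps is needed here, and there is no tightness estimate. Apart from textbook results, our only input is the description by Duquesne and Le Gall \cite{DLG02} of the marginals of $H$, which concerns the limit alone.

Several ideas come from earlier work. The tree is the dual tree of \cite{GY02,DL15,The20}. We obtain it from D\'enes' argument \cite{Den59} (see \cite{Irv09} for longer cycles) and from the duality on factorizations studied by Apostolakis \cite{Apo18}. Describing a tree through finite samples is Aldous' method \cite{Ald93}. Berzunza Ojeda, Holmgren and Th\'evenin \cite{BHT21} applied it to the uncolored lamination process of a plane tree whose edges are cut in uniform order. Lemma \ref{lem:round} is a version of their reduced laminations; here we must also handle the colors, the final time, and the dependence between the order of the cycles and the plane structure. The counting is related to the birthday trees of Camarri and Pitman \cite{CP00}. The ratio of stable densities in Section \ref{sec:proof} also appears in the proof of Duquesne's theorem by Goldschmidt and Hill \cite{GH25}.

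\paragraph*{Notations}
We write $\varphi_s(x)=s^{-1/\alpha}\varphi(xs^{-1/\alpha})$ for the density of $X_s$. The function $\varphi$ is bounded and uniformly continuous, $\varphi(0)>0$, and $\varphi(-x)=O(e^{-x})$ as $x\to+\infty$ \cite[Section 14]{Sat99}. Every vertex of a rooted tree counts as its own descendant.

\paragraph*{Outline of the paper}
Section \ref{sec:bij} codes factorizations by trees. In Section \ref{sec:reduced} we state the convergence of sampled subtrees (Theorem \ref{thm:reduced}) and deduce Theorem \ref{thm:main} from it. Theorem \ref{thm:reduced} is proved in Section \ref{sec:proof}. Section \ref{sec:nofact}, on which nothing else depends, proves Proposition \ref{prop:nofact}.

\section{Minimal factorizations as bi-type trees}\label{sec:bij}

We first code the factorizations of a given type by trees, and then describe the random type of $f_n^w$.

\subsection{The bijection}

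Fix a type $\bfm$. Take $N$ black vertices $\beta_1,\dots,\beta_N$ and $n$ white vertices: a root $o$ and, for each $j$, the children $(j,1),\dots,(j,m_j)$ of $\beta_j$. An \emph{$\bfm$-tree} is obtained by choosing a white parent for each black vertex without creating a cycle. It is a tree rooted at $o$.

\begin{prop}\label{prop:bij}
There is a bijection between $\bfm$-trees and minimal factorizations of type $\bfm$, and a numbering of the white vertices of each $\bfm$-tree from $1$ to $n$, with the following properties.
\begin{itemize}
\item[(i)] For each $j$ we have $\tau_j=(x_0\,x_1\cdots x_{m_j})$ with $x_0<\dots<x_{m_j}$, and the white descendants of $(j,a)$ are those numbered in $(x_{a-1},x_a]$.
\item[(ii)] Let a white vertex have parent $\beta_i$, and let $\beta_j,\beta_{j'}$ be two of its children. The descendants of $\beta_j$ are numbered before those of $\beta_{j'}$ if and only if $(i,j,j')$ is a cyclic shift of a decreasing triple.
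\end{itemize}
\end{prop}

\begin{proof}
Given an $\bfm$-tree $T$, let $\gamma_j$ be the cycle that lists the parent of $\beta_j$ and then $(j,1),\dots,(j,m_j)$. Put $\pi_j=\gamma_N\cdots\gamma_{j+1}$. Multiplying a permutation by a cycle whose entries lie in distinct orbits merges these orbits. By downward induction, the orbits of $\pi_j$ are thus the white vertex sets of the components of $T\setminus\{\beta_1,\dots,\beta_j\}$. In particular $\pi_0$ is an $n$-cycle, and we number the white vertices so that $o=1$ and $\pi_0=c_n$.

Conversely, let $\gamma_N\cdots\gamma_1=c_n$, where $\gamma_j$ is a cycle of length $m_j+1$. Joining each $\beta_j$ to the support of $\gamma_j$ gives a connected graph with $n+N$ vertices and $n+N-1$ edges, that is, a tree. Root it at $1$, and call $(j,a)$ the image of the parent of $\beta_j$ under $\gamma_j^a$. This inverts the previous construction. Finally, set $\tau_j=\pi_j\gamma_j\pi_j^{-1}=\pi_{j-1}\pi_j^{-1}$. Then $\pi_j=\tau_{j+1}\cdots\tau_N$, so $(\gamma_j)$ and $(\tau_j)$ determine each other, and $T\mapsto(\tau_j)$ is the required bijection.

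(i) Write $\gamma_j=(y_0\cdots y_{m_j})$, where $y_0$ is the parent of $\beta_j$, and let $x_a=\pi_j^{-1}(y_a)$. Then $\tau_j=(x_0\cdots x_{m_j})$. Let $C_a$ be the set of white vertices in the component of $y_a$ in $T\setminus\{\beta_j\}$. Every $\gamma_i$ with $i\ne j$ preserves every $C_a$. Hence $x$ and $c_n(x)$ lie in the same component, except that $x_a\in C_a$ is sent into $C_{a+1}$, indices being taken modulo $m_j+1$. Starting from $1\in C_0$, the sequence $1,2,\dots,n$ therefore meets $x_0,\dots,x_{m_j}$ in this order, and $C_a=(x_{a-1},x_a]$ for $a\ge1$.

(ii) Let $y$ be the white vertex and let $\beta_{j_1},\dots,\beta_{j_q}$ be all its neighbours, with $j_1>\dots>j_q$. Let $D_1,\dots,D_q$ be the white vertex sets of the corresponding components of $T\setminus\{y\}$. Apply $\gamma_N,\dots,\gamma_1$ in turn. A point can leave $D_a$ only when $\gamma_{j_a}$ sends it to $y$, and this happens to one point at most. That point stays at $y$ if $a=q$. Otherwise $\gamma_{j_{a+1}}$ sends it into $D_{a+1}$, where it remains. Likewise $y$ ends in $D_1$. So $\{y\},D_1,\dots,D_q$ are consecutive arcs of $c_n$, in this cyclic order. Since $1$ lies in the arc of the parent of $y$, the claim follows.
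\end{proof}

\begin{lem}\label{lem:cayley}
There are $n^{N-1}$ $\bfm$-trees. If we prescribe the parents of $q$ black vertices, without using $o$ or creating a cycle, then a uniform $\bfm$-tree follows the prescription with probability $n^{-q}$.
\end{lem}

\begin{proof}
The prescription gives a forest made of $\{o\}$ and $N-q$ trees with black roots. Let $z_0=1$ and $z_1,\dots,z_{N-q}$ be their numbers of white vertices. To complete it, we choose a tree on $\{0,\dots,N-q\}$ rooted at $0$ and, for each $i\ge1$, a white vertex in the component indexed by the parent of $i$. By Cayley's formula \cite[Section 5.3]{Sta99}, the number of choices is
$\sum_{\text{trees}}\prod_i z_i^{\deg(i)-1}=(\sum_i z_i)^{N-q-1}=n^{N-q-1}$.
\end{proof}

\subsection{The tree of a random weighted factorization}\label{ssec:poisson}

By the above, $f_n^w$ has type $\bfm$ with probability proportional to $\frac{n^N}{N!}\prod_j\nu_{m_j}$. These are Poisson weights. Under a probability $\Q$, let $\Pi$ be a Poisson process on $[0,a_n]\times\{1,2,\dots\}$ with intensity $b_n\,dt\otimes\sum_{m\ge1}\nu_m\delta_m$. List its atoms as $(t_j,m_j)$ with $t_1<\dots<t_N$, and set $Z_n=\sum_j m_j$. We then realize $f_n^w$ under $\P$ as follows:
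\begin{quote}
condition $\Pi$ on $Z_n=n-1$; given $\Pi$, pick a uniform $\bfm$-tree $T_n$; apply Proposition \ref{prop:bij}.
\end{quote}
We call $t_j$ the \emph{time} of $\beta_j$ and of $\tau_j$. The assumption of stable type enters through the following classical estimates, in which
\[
\psi_n(\lambda):=\log\E_\Q\big[e^{-\lambda(Z_n-n)/b_n}\big]=n\sum_m\nu_m\big(e^{-\lambda m/b_n}-1+\lambda m/b_n\big).
\]

\begin{lem}\label{lem:estimates}
Let $\Delta=\gcd\{m\ge1:\nu_m>0\}$. As $n\to\infty$:
\begin{itemize}
\item[(i)] $\psi_n^{(d)}(\lambda)\to\psi^{(d)}(\lambda)$ for all $d\ge0$ and $\lambda>0$;
\item[(ii)] uniformly in $i\in\Delta\Z$, we have $\dfrac{\Q(Z_n=n-1-i)}{\Q(Z_n=n-1)}=\dfrac{\varphi(-i/b_n)}{\varphi(0)}+o(1)$;
\item[(iii)] $N/n\cvp 1-\nu_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Karamata's theorem \cite[Theorem 1.7.1]{BGT89} gives $\sum m^2\nu_me^{-mx}\sim\Gamma(3-\alpha)V(1/x)$ as $x\downarrow0$. Integrating this regularly varying function twice, we get
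\[
\sum_m\nu_m(e^{-mx}-1+mx)\sim\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)}\,x^2V(1/x).
\]
So $\psi_n\to\psi$ by \eqref{eq:bn}. Each $(-1)^d\psi_n^{(d)}$ is convex, so the convergence passes from each derivative to the next.

(ii) By (i), $(Z_n-n)/b_n$ converges in law to $X_1$ under $\Q$. Moreover $Z_n$ is a sum of $n$ independent copies of a fixed compound Poisson variable, supported by $\Delta\Z$ and with maximal span $\Delta$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL71} then states that $b_n\Q(Z_n=x)=\Delta\,\varphi((x-n)/b_n)+o(1)$, uniformly in $x\in\Delta\Z$. This gives (ii), since $n-1\in\Delta\Z$.

(iii) Under $\Q$, the variable $N$ is Poisson with mean $(1-\nu_0)n$. A deviation of order $n$ has probability $O(1/n)$ by Chebyshev's inequality, whereas $\Q(Z_n=n-1)$ is of order $1/b_n\gg1/n$.
\end{proof}

\section{Reduced trees and their coding by laminations}\label{sec:reduced}

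In this section we define the finite data seen by $k$ random points, state their convergence, and deduce Theorem \ref{thm:main}.

\subsection{Reduced trees}

Fix $k\ge2$. A \emph{shape} is a rooted plane tree $\bft$ with $k$ leaves in which every internal vertex $v$, including the root, has $d_v\ge2$ children. We number the leaves from left to right, and identify a vertex with the interval of $\{1,\dots,k\}$ formed by the leaves that descend from it. The interval of an edge is that of its endpoint farther from the root.

A \emph{reduced tree} is a shape with a color, black or white, on each internal vertex and a time $\xi_e\in(0,\infty)$ on each edge. The space $\kR_k$ of reduced trees is a finite disjoint union of open orthants. We add to it an isolated point $\partial$.

Let $U_1,U_2,\dots$ be independent uniform variables on $(0,1)$, independent of everything else. The \emph{rank} of $U_i$ is its rank among $U_1,\dots,U_k$.

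\paragraph*{The reduced tree of the limit}
For an interval $I$ of $\{1,\dots,k\}$, let $h_I$ be the Lebesgue measure of the set of levels $y>0$ at which some component of $\{H\ge y\}$ contains exactly those of $U_1,\dots,U_k$ whose ranks are in $I$. Almost surely, the intervals with $h_I>0$ form a shape. This is the usual tree spanned by $U_1,\dots,U_k$ in the tree coded by $H$, and the $h_I$ are its lengths (see Section \ref{ssec:stable}).

For an edge $e$ with interval $I$, write $h_e=h_I$. Let $\xi_e$ be the first time of a point of $\cP$ whose interval $[g,d]$ contains exactly the sample points with ranks in $I$. The measure $ds/(d-g)$ gives mass $1$ to each component. So, given $H$ and the sample, the $\xi_e$ are independent exponential variables with rates $h_e$. Color the internal vertices black independently with probability $p$. This defines $R^k\in\kR_k$.

\paragraph*{The reduced tree of a factorization}
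In $T_n$, sample the white vertices numbered $\lceil nU_1\rceil,\dots,\lceil nU_k\rceil$. Given $\Pi$ and $T_n$, they are independent and uniform. A \emph{branch point} is a vertex with at least two children that have a sampled descendant. The sample is \emph{regular} if the following three conditions hold.
\begin{itemize}
\item[(R1)] The sampled vertices are distinct and none descends from another.

By Proposition \ref{prop:bij} (i), the sampled vertices, ordered by rank, and the branch points then form a shape. Each of its edges stands for a path of $T_n$.
\item[(R2)] Each white branch point differs from $o$ and has exactly two children with a sampled descendant.

The \emph{junction} of a white branch point consists of its parent and these two children. The junction of a black branch point consists of that vertex alone.
\item[(R3)] The junctions are disjoint, all their vertices have times larger than $\sqrt{a_n}$, and the path of each edge contains an \emph{ordinary} vertex, that is, a black vertex in no junction.
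\end{itemize}
For a regular sample, let the branch points keep their colors, and let $\xi_e$ be the smallest time of an ordinary vertex on the path of $e$. This defines $R_n^k\in\kR_k$. For other samples, set $R_n^k=\partial$.

\begin{thm}\label{thm:reduced}
For each $k\ge2$, $R_n^k\cvd R^k$ as $n\to\infty$. In particular, the sample is regular with probability tending to $1$.
\end{thm}

The proof is postponed to Section \ref{sec:proof}.

\subsection{Colored laminations constructed from reduced trees}

Let $R\in\kR_k$. An edge $e$ with interval $\{i+1,\dots,j\}$ gives the chord $\chi_e=[\omega(i/k),\omega(j/k)]$. An internal vertex $v$ gives the polygon $P_v$, the convex hull of the chords of the edges from $v$ to its children. For $c\in[0,\infty]$, set
\[
\Lambda_c(R)=\bS^1\cup\bigcup_{\xi_e\le c}\chi_e .
\]
Then $\Lambda_\infty(R)$ is a dissection of the regular $k$-gon. Its faces are the nonempty interiors of the $P_v$ and $k$ circular segments. Let $\Lambda^\bullet(R)$ be $\Lambda_\infty(R)$ with the interior of $P_v$ colored black for each black $v$.

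Let $\rho(x)=\frac1k\#\{i\le k:U_i\le x\}$ and $\varepsilon_k=4\pi\sup_{x\in[0,1]}|\rho(x)-x|$. This variable does not depend on $n$, and tends to $0$ almost surely by the Glivenko--Cantelli theorem. Finally, let $\hat S^n_c$ be the union of $\bS^1$ and the polygons of the cycles of $f_n^w$ with times at most $c$.

\begin{lem}\label{lem:round}
The following bounds hold almost surely.
\begin{itemize}
\item[(i)] If the sample is regular, then $d_H(\hat S^n_c,\Lambda_c(R_n^k))\le\varepsilon_k$ for all $c\le\sqrt{a_n}$, and moreover $d_H(S_\infty(f_n^w),\Lambda^\bullet(R_n^k))\le\varepsilon_k$.
\item[(ii)] $d_H(\bL_c^{(\alpha)},\Lambda_c(R^k))\le\varepsilon_k$ for all $c\in[0,\infty]$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Round} a polygon or a chord by moving each vertex $\omega(x)$ to $\omega(\rho(x))$. This moves each side, and the convex hull, by at most $\varepsilon_k/2$. It remains to identify the rounded pictures.

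(i) Let $\tau_j=(x_0\cdots x_{m_j})$. By Proposition \ref{prop:bij} (i), the sampled descendants of $(j,a)$ are those with ranks in $(k\rho(x_{a-1}/n),k\rho(x_a/n)]$. There are therefore three cases.
\begin{itemize}
\item If $\beta_j$ is a branch point $v$, its polygon is rounded to $P_v$. Each side is rounded to a point of $\bS^1$ or to the chord of an edge incident to $v$.
\item If $\beta_j$ is interior to the path of an edge $e$, its polygon and its boundary are rounded to $\chi_e$.
\item Otherwise, $\beta_j$ has no sampled descendant, or all $k$ sampled vertices descend from the same child of $\beta_j$. Its polygon is rounded to a point of $\bS^1$.
\end{itemize}
By (R3), every $\chi_e$ is obtained, and no junction vertex is drawn up to time $\sqrt{a_n}$. Both bounds follow.

(ii) Almost surely no $U_i$ is an endpoint of one of the countably many intervals $[g,d]$ of $\cP$. A chord of $\cP$ is then rounded to a point of $\bS^1$ if $[g,d]$ contains none or all of the sample. Otherwise it is rounded to $\chi_e$, where $e$ is the edge whose interval is the set of ranks in $[g,d]$. The claim follows from the definition of $\xi_e$.
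\end{proof}

The next lemma spares us any study of the faces of the stable lamination. For a lamination $L$, let $L^p$ be obtained by coloring its faces black independently with probability $p$.

\begin{lem}\label{lem:color}
If deterministic laminations $L_k$ converge to a lamination $L$, then $L_k^p\cvd L^p$.
\end{lem}

\begin{proof}
Two points of the disk outside a lamination are in the same face if and only if the segment between them avoids the lamination. Let $x,y\notin L$. If $[x,y]$ avoids $L$, it avoids $L_k$ for large $k$. If $[x,y]$ meets $L$ at $z$, choose chords of $L_k$ whose distance to $z$ tends to $0$. Each of their subsequential limits is a chord through $z$ contained in $L$, so it strictly separates $x$ from $y$. Hence so do the chosen chords for large $k$. Thus, for large $k$, the points $x$ and $y$ share a face of $L_k$ if and only if they share a face of $L$.

Choose a point $x_i$ in the $i$-th face of $L$. Give each face of $L_k$ the color in $L^p$ of the first $x_i$ that it contains, or a new independent color if it contains none. This realizes $L_k^p$. Every $x\notin L$ eventually has the same color in $L_k^p$ as in $L^p$. So does a fixed small disk around $x$, because this disk eventually avoids $L_k$. Therefore each red or black point of $L^p$ is a limit of red or black points of $L_k^p$, and each white point has a neighbourhood that is eventually white. By compactness, $d_H(L_k^p,L^p)\to0$.
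\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:mainproof}

We work in $\D(\R_+,\CL)\times\CL$ and write
\[
\mathbf S_n=\big((\hat S_c^n)_{c\ge0},S_\infty(f_n^w)\big),\quad
\Lambda(R)=\big((\Lambda_c(R))_{c\ge0},\Lambda^\bullet(R)\big),\quad
\mathbf L=\big((\bL_c^{(\alpha)})_{c\ge0},\bL_\infty^{(\alpha),p}\big),
\]
with $\Lambda(\partial)$ arbitrary. We metrize $J_1$ so that two paths that stay within $\varepsilon$ of each other on $[0,C]$ are at distance at most $\varepsilon+e^{-C}$ \cite[Section 3.5]{EK86}. We make three observations.
\begin{itemize}
\item[(a)] For fixed $k$, $\Lambda(R_n^k)\cvd\Lambda(R^k)$ as $n\to\infty$. This follows from Theorem \ref{thm:reduced}, since $\Lambda$ is continuous at every reduced tree with distinct times.
\item[(b)] $\Lambda(R^k)\cvd\mathbf L$ as $k\to\infty$. To see this, condition on $H$, $\cP$ and $(U_i)$. By Lemma \ref{lem:round} (ii), $\Lambda_c(R^k)\to\bL^{(\alpha)}_c$ uniformly in $c\in[0,\infty]$; in particular the limit is c\`adl\`ag. The second coordinate converges in law by Lemma \ref{lem:color}, because leaving the $k$ circular segments white has an effect of at most $\pi/k$.
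\item[(c)] For fixed $k$, with probability tending to $1$, the distance between $\mathbf S_n$ and $\Lambda(R_n^k)$ is at most $2\varepsilon_k+e^{-\sqrt{a_n}}$. This is Lemma \ref{lem:round} (i).
\end{itemize}
Test against a bounded Lipschitz function, and let $n\to\infty$ and then $k\to\infty$. We obtain $\mathbf S_n\cvd\mathbf L$.

It remains to change the clock. Given $N$, the times $t_j$ are the order statistics of $N$ uniform variables on $[0,a_n]$, and $N/a_n\sim(1-\nu_0)b_n$ in probability by Lemma \ref{lem:estimates} (iii). So $\#\{j:t_j\le c\}/((1-\nu_0)b_n)\cvp c$ for each $c$. Let $\phi_n$ be a piecewise linear homeomorphism of $\R_+$ that sends $j/((1-\nu_0)b_n)$ to $t_j$ for $1\le j\le N$. By monotonicity, $\phi_n$ tends to the identity in probability, uniformly on compact sets. Such time changes do not affect $J_1$ limits, and $S_{c(1-\nu_0)b_n}(f_n^w)=\hat S^n_{\phi_n(c)}$. \qed

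\section{Proof of Theorem \ref{thm:reduced}}\label{sec:proof}

A \emph{box} $A\subset\kR_k$ is specified by a shape $\bft$, the colors of its internal vertices, and conditions $u_e<\xi_e\le u_e'$, where $0\le u_e<u'_e<\infty$. Put $p_v=p$ if $v$ is black and $p_v=1-p$ if $v$ is white. For $\lambda>0$, set
\[
G_A(\lambda)=k!\,\prod_v p_v\frac{|\psi^{(d_v)}(\lambda)|}{d_v!}\ \prod_e\Big(\frac1{\psi'(\lambda)+u_e}-\frac1{\psi'(\lambda)+u'_e}\Big).
\]
Here and below, $v$ ranges over the internal vertices of $\bft$ and $e$ over its edges.

\begin{lem}\label{lem:discrete}
The function $G_A$ is the Laplace transform of a measure $\mu_A$ on $[0,\infty)$, and
\[
\liminf_{n\to\infty}\P(R_n^k\in A)\ \ge\ \int\frac{\varphi(-x)}{\varphi(0)}\,\mu_A(dx).
\]
\end{lem}

\begin{lem}\label{lem:continuous}
The integral in Lemma \ref{lem:discrete} equals $\P(R^k\in A)$.
\end{lem}

These two lemmas imply the theorem. Indeed, every open set $O\subset\kR_k$ is a countable disjoint union of boxes, so $\liminf\P(R_n^k\in O)\ge\P(R^k\in O)$ by Fatou's lemma. Since $R^k\ne\partial$, the portmanteau theorem concludes. In particular, irregular samples never have to be estimated.

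\subsection{The discrete tree: proof of Lemma \ref{lem:discrete}}

\paragraph*{An exact formula}
Take $n$ so large that $a_n$ exceeds $1$ and all the $u'_e$. Given $\Pi$, a \emph{pattern} consists of the following choices, in which all black vertices are distinct:
\begin{itemize}
\item for each black $v$, a black vertex with time larger than $\sqrt{a_n}$, and $d_v$ of its children;
\item for each white $v$, a triple of black vertices whose times are larger than $\sqrt{a_n}$ and form a cyclic shift of a decreasing triple, and one child of each (there is no pattern if $d_v\ne2$);
\item for each edge $e$, a nonempty sequence of black vertices whose smallest time lies in $(u_e,u_e']$, and one child of each.
\end{itemize}
We glue these pieces along $\bft$. In a triple, the second and third vertices are attached to the chosen child of the first, and their own chosen children are the two exits of the piece. The exits of a black $v$ are its chosen children, in order. The sequence of an edge forms a path that starts from the corresponding exit. Its last chosen child is declared sampled if the edge leads to a leaf. Otherwise it is the parent of the first vertex of the next piece.

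A pattern with $M$ black vertices thus prescribes the parents of $M-1$ of them, and the set of $k$ sampled vertices. By Lemma \ref{lem:cayley}, it is realized with probability $n^{-(M-1)}\,k!\,n^{-k}$. Proposition \ref{prop:bij} shows that the exits come in the order of the ranks: use (i) for black $v$ and (ii) for white $v$. So $R_n^k\in A$ if and only if some pattern is realized, and this pattern is unique, as it lists the junctions and the ordinary vertices. Hence
\begin{equation}\label{eq:exact}
\P(R_n^k\in A\mid\Pi)=k!\,n^{1-k}\sum_{\text{patterns}}n^{-M}.
\end{equation}

We average over $\Pi$ with the Mecke formula \cite[Theorem 4.4]{LP17}. It turns the $\Q$-expectation of a sum over $M$-tuples of distinct atoms into an integral against the $M$-th power of the intensity, the $M$ integration points being added to $\Pi$. With its factor $1/n$, each atom $(t,m)$ of a pattern thus receives a uniform time in $[0,a_n]$ and the weight $\nu_m$. The condition $Z_n=n-1$ becomes $Z_n=n-1-i$, where $i$ is the sum of the values $m$ of these atoms. Therefore
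\begin{equation}\label{eq:mecke}
\P(R_n^k\in A)=\sum_{i\ge0}g_{n,i}\,\frac{\Q(Z_n=n-1-i)}{\Q(Z_n=n-1)},
\qquad
\sum_{i\ge0}g_{n,i}z^i=k!\,n^{1-k}\prod_vJ_v(z)\prod_eK_e(z),
\end{equation}
where $J_v$ and $K_e$ are the generating functions of the pieces. With $F_d(z)=\sum_m\binom md\nu_mz^m$ and $\theta_n=1-a_n^{-1/2}$, they are
\begin{gather*}
J_v=\theta_nF_{d_v}\quad(v\text{ black}),\qquad\qquad
J_v=\tfrac12(\theta_nF_1)^3\,\mathbf 1_{d_v=2}\quad(v\text{ white}),\\
K_e=\sum_{l\ge1}\Big[\Big(1-\frac{u_e}{a_n}\Big)^l-\Big(1-\frac{u'_e}{a_n}\Big)^l\Big]F_1^l
=\frac1{1-(1-u_e/a_n)F_1}-\frac1{1-(1-u'_e/a_n)F_1}.
\end{gather*}
The factor $\frac12$ is the probability that three uniform times are in the required cyclic order. The coefficients $g_{n,i}$ are nonnegative, and vanish unless $i\in\Delta\Z$.

\paragraph*{The limit of each factor}
Fix $\lambda>0$ and take $z=e^{-\lambda/b_n}$. Then $a_n(1-F_1)=\psi_n'(\lambda)\to\psi'(\lambda)$ by Lemma \ref{lem:estimates} (i). So $F_1\to1$ and
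\begin{equation}\label{eq:K}
\frac{K_e}{a_n}\longrightarrow\frac1{\psi'(\lambda)+u_e}-\frac1{\psi'(\lambda)+u'_e}.
\end{equation}
For $d\ge2$, the same lemma and \eqref{eq:an} give
\[
\frac n{b_n^{d}}\sum_m m^d\nu_mz^m=|\psi_n^{(d)}(\lambda)|\longrightarrow|\psi^{(d)}(\lambda)|,
\qquad
\frac n{b_n^{2}}\sum_m m\nu_mz^m\longrightarrow2(1-p).
\]
Expand $d!\binom md$ in powers of $m$. We find that $d!\,nb_n^{-d}F_d$ tends to $\psi''(\lambda)-2(1-p)$ if $d=2$, and to $|\psi^{(d)}(\lambda)|$ if $d\ge3$. For a white $v$ with $d_v=2$, we have $nb_n^{-2}J_v\to1-p$. Now either $p=1$, or else $\psi''\equiv2$ and all higher derivatives vanish. In both cases, for both colors and all degrees, these limits read
\begin{equation}\label{eq:J}
\frac n{b_n^{d_v}}\,J_v\longrightarrow p_v\frac{|\psi^{(d_v)}(\lambda)|}{d_v!}.
\end{equation}
The shape has $\sum_vd_v$ edges, and $\sum_v(d_v-1)=k-1$. So the normalizations cancel exactly:
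\begin{equation}\label{eq:powers}
n^{1-k}\prod_v\frac{b_n^{d_v}}n\prod_e a_n=1 .
\end{equation}

\paragraph*{Conclusion}
By \eqref{eq:mecke}--\eqref{eq:powers}, the Laplace transform of $\mu_n=\sum_ig_{n,i}\,\delta_{i/b_n}$ converges to $G_A$ at every $\lambda>0$. The extended continuity theorem \cite[Section XIII.1, Theorem 2a]{Fel71} states that such a limit is the Laplace transform of a measure $\mu_A$, and that $\mu_n\to\mu_A$ vaguely on $[0,\infty)$. Let $\eta:[0,\infty)\to[0,1]$ be continuous with compact support. By \eqref{eq:mecke} and Lemma \ref{lem:estimates} (ii),
\[
\P(R_n^k\in A)\ \ge\ \int\eta(x)\Big(\frac{\varphi(-x)}{\varphi(0)}+o(1)\Big)\mu_n(dx)\ \longrightarrow\ \int\eta(x)\frac{\varphi(-x)}{\varphi(0)}\,\mu_A(dx).
\]
Letting $\eta$ increase to $1$ proves the lemma. \qed

\subsection{The stable tree: proof of Lemma \ref{lem:continuous}}\label{ssec:stable}

Let $\lambda>0$ and $q=\psi(\lambda)$. Let $\cN$ be the excursion measure of the height process of $X$, and let $\zeta$ be the duration of the excursion. We have $\cN(1-e^{-q\zeta})=\lambda$. Given $\zeta=s$, the excursion is distributed as $(s^{1-1/\alpha}H_{t/s})_{0\le t\le s}$. We use the following result.

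\begin{thm*}[{Duquesne and Le Gall \cite[Theorem 3.2.1]{DLG02}}]
Under $\cN$, mark the points of a Poisson process of rate $q$ on $[0,\zeta]$. Given that there is at least one mark, the plane tree spanned by the marks is a Galton--Watson tree with offspring generating function $z+\psi((1-z)\lambda)/(\lambda\psi'(\lambda))$. Given this tree, its lengths are independent exponential variables of rate $\psi'(\lambda)$.
\end{thm*}

The offspring law gives mass $q/(\lambda\psi'(\lambda))$ to $0$, and mass $\lambda^{d-1}|\psi^{(d)}(\lambda)|/(d!\,\psi'(\lambda))$ to each $d\ge2$. Add colors and times to this tree as for $R^k$. An edge then satisfies $u_e<\xi_e\le u'_e$ with probability
\[
\frac{\psi'(\lambda)}{\psi'(\lambda)+u_e}-\frac{\psi'(\lambda)}{\psi'(\lambda)+u'_e}.
\]
Multiply these probabilities over the vertices and edges of $\bft$, and then by the measure $\lambda$ of the event that there is a mark. The powers of $\lambda$ cancel, and there is one more vertex than there are edges. We get
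\begin{equation}\label{eq:dlg}
\cN(\text{there are $k$ marks and their reduced tree lies in $A$})=\frac{q^k}{k!}\,\frac{G_A(\lambda)}{\psi'(\lambda)}.
\end{equation}

It remains to condition on $\zeta=1$. For $x>0$, the hitting time of $-x$ by $X$ has Laplace transform $e^{-\lambda x}$ at $q$, and has density $\frac xs\varphi_s(-x)$ by Kendall's identity \cite[Theorem VII.1 and Corollary VII.3]{Ber96}. Differentiating in $q$ gives
\begin{equation}\label{eq:kendall}
\int_0^\infty e^{-qs}\varphi_s(-x)\,ds=\frac{e^{-\lambda x}}{\psi'(\lambda)},
\end{equation}
which extends to $x=0$ by dominated convergence. Since $\cN(\zeta e^{-q\zeta})=1/\psi'(\lambda)$, it follows that $\cN(\zeta\in ds)=\varphi_s(0)\,ds/s$.

Let $Q(s)$ be the probability that the reduced tree lies in $A$, given that $\zeta=s$ and that there are $k$ marks. Changing $s$ only rescales the exponential times, so $Q$ is continuous, and $Q(1)=\P(R^k\in A)$. Given $\zeta=s$, there are $k$ marks with probability $e^{-qs}(qs)^k/k!$. Hence \eqref{eq:dlg} and \eqref{eq:kendall} yield, for all $q>0$,
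\[
\int_0^\infty e^{-qs}\,s^{k-1}\varphi_s(0)\,Q(s)\,ds=\frac{G_A(\lambda)}{\psi'(\lambda)}=\int_0^\infty e^{-qs}\Big(\int\varphi_s(-x)\,\mu_A(dx)\Big)ds .
\]
Both integrands are continuous in $s>0$. For the second one this follows by dominated convergence, since $\varphi(-x)=O(e^{-x})$ and $G_A$ is finite on $(0,\infty)$. By uniqueness of Laplace transforms they agree, and $s=1$ gives the lemma. \qed

\medskip
The proof of Theorem \ref{thm:main} is now complete.

\section{The case of weights without the factorial}\label{sec:nofact}

We finally prove Proposition \ref{prop:nofact}. We first show that almost all cycles have length $r+1$, and then evaluate \eqref{eq:exact} directly.

\paragraph*{The type of $\bar f_n$}
Replacing $w_m$ by $\nu_m$ does not change the law, so we assume $w_m\le1$. For $l\ge0$, let $Y_l$ be the sum of $\prod_j(nw_{m_j})$ over all compositions $(m_j)$ of $l$, with $Y_0=1$. By Lemma \ref{lem:cayley}, $\bar f_n$ has type $\bfm$ with probability $\prod_j(nw_{m_j})/Y_{n-1}$. Each $l$ with $Y_l>0$ is obtained from the smallest such integer in its class modulo $r$ by appending parts equal to $r$. So there is a constant $C$ such that, for large $n$,
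\[
Y_l\ge(nw_r)^{l/r-C}\qquad\text{whenever }Y_l>0 .
\]
There are at most $2^n$ types, so $\P(N\le(1-\delta)n/r)\le2^nn^{(1-\delta)n/r}/Y_{n-1}\to0$ for every $\delta>0$. Hence $\sum_j(m_j-r)=n-1-rN=o(n)$ in probability. Next, concatenation gives $Y_lY_mY_{l'}\le Y_{l+m+l'}$. If $w_m>0$, the expected number of parts equal to $m$ is therefore
\[
nw_m\sum_{l+l'=n-1-m}\frac{Y_lY_{l'}}{Y_{n-1}}\ \le\ \frac{n^2}{Y_m}.
\]
The sum of these bounds over $m\ge r(C+3)$ tends to $0$.

We may thus condition on the multiset of the $m_j$, and assume that they are bounded by a constant and that all but $o(n)$ of them equal $r$. In particular $N\sim n/r$.

\paragraph*{The reduced tree}
Take $\alpha=2$, $b_n=\sqrt{rn/2}$, $a_n=n/b_n$ and $p=1-1/r$. These are the parameters of the distribution $(1-\frac1r)\delta_0+\frac1r\delta_r$. Given the multiset, the order of the parts is uniform, and we generate it by giving them independent uniform times in $[0,a_n]$. Given the type, the tree is uniform. So \eqref{eq:exact} still holds, and Section \ref{ssec:mainproof} applies, with $1/r$ in place of $1-\nu_0$, once we show that $\liminf\P(R_n^k\in A)\ge\P(R^k\in A)$ for every box $A$. We may assume that $\bft$ is binary, since otherwise $G_A=0$.

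Average \eqref{eq:exact} over the times. A black junction contributes a factor with limit $\lim\frac1n\sum_j\binom{m_j}2=\frac{r-1}2$, and a white junction a factor with limit $\frac12$. Both limits equal $p_vb_n^2/n$. Requiring these boundedly many vertices to be distinct has a vanishing effect.

Now fix the junctions, and put $l_e=\lceil h_ea_n\rceil$ ordinary vertices on the edge $e$, where $h_e>0$. Their times contribute a factor that tends to $\prod_e(e^{-u_eh_e}-e^{-u_e'h_e})$. The sum over the choices of these vertices and their children, with the factors $1/n$, is the probability that $l=\sum_el_e$ independent uniform white vertices have distinct parents, none of which is in a junction. With probability tending to $1$, no draw is $o$ or a child of a junction vertex, no two draws share a parent with $m_j\ne r$, and $l-o(l)$ draws have a parent with $m_j=r$. The latter parents are uniform among $(1+o(1))n/r$ vertices. By the classical birthday estimate, the probability tends to $\lim e^{-rl^2/(2n)}=e^{-(\sum_eh_e)^2}$, uniformly in the choice of the junctions.

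Write the sum over $(l_e)$ as an integral over $(h_e)$. By \eqref{eq:powers} and Fatou's lemma,
\[
\liminf_{n\to\infty}\P(R_n^k\in A)\ \ge\ \int e^{-(\sum_eh_e)^2}\,\kappa(dh),
\qquad
\kappa(dh)=k!\prod_vp_v\prod_e\big(e^{-u_eh_e}-e^{-u'_eh_e}\big)dh_e .
\]
Since $\psi'(\lambda)=2\lambda$, the measure $\mu_A$ is the image of $\kappa$ under $h\mapsto2\sum_eh_e$. Since $\varphi(-x)/\varphi(0)=e^{-x^2/4}$, Lemma \ref{lem:continuous} shows that the integral equals $\P(R^k\in A)$. \qed

\end{document}
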